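\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{On an explicit Sidon set which is an asymptotic basis of order 3}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A set $\A$ of positive integers is a Sidon set if a sum of two of its elements determines the two summands, and it is an asymptotic basis of order $h$ if all but finitely many positive integers are sums of $h$ of its elements. Pilatte showed by a random construction that a Sidon set can be an asymptotic basis of order $3$. In this paper we give an explicit example: whether $a$ belongs to it can be decided in time polynomial in $\log a$. Our set is built from parabolas over finite fields, and the deepest result we need is Weil's bound for character sums in one variable.
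\end{abstract}
\textit{2020 Mathematics Subject Classification}: primary: 11B13, secondary: 11B75, 11T23.

\section{Introduction}
For a set $\A$ of positive integers and $h\ge2$, let $R_h(\A,n)$ be the number of ways to write
\[
n=a_1+\dots+a_h,\qquad a_1\le\dots\le a_h,\qquad a_1,\dots,a_h\in\A .
\]
Thus $\A$ is a Sidon set when $R_2(\A,n)$ never exceeds $1$, and an asymptotic basis of order $h$ when $R_h(\A,n)$ is positive from some point on. No set has both properties with $h=2$. Erd\H os, S\'ark\"ozy and S\'os \cite{ess1,ess2} raised the question for $h=3$. Order $7$ was reached by Deshouillers and Plagne \cite{dp}, order $5$ by Kiss \cite{kiss}, order $4$ by Kiss, Rozgonyi and S\'andor \cite{krs}, and order $3+\varepsilon$ by Cilleruelo \cite{cil2}. Pilatte \cite{pil} settled the problem by reaching order $3$, and Niu \cite{niu} showed that one of the summands of $n$ can be taken below $n^{1-\eta}$.

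All of these proofs from order $5$ on are probabilistic, and they do not single out a set. Those of Pilatte and Niu add random digits to Cilleruelo's sequence of discrete logarithms of primes \cite{cil1}, which goes back to Ruzsa \cite{ruz2}. They also depend on a deep theorem of Sawin \cite{saw}.

The analogous question for bases of order $2$ with $R_2(\A,n)=n^{o(1)}$ has a long history. Erd\H os found such bases by a random construction and repeatedly asked for an explicit one. Jain, Pham, Sawhney and Zakharov \cite{jpsz} supplied it. Following them, we call a set \emph{explicit} if membership can be tested in time polynomial in the number of digits. We solve the problem of Erd\H os, S\'ark\"ozy and S\'os in this stronger form.

\begin{thm}
There is a Sidon set $\A$ such that $R_3(\A,n)>n^{1/500}$ for all large $n$, and such that a deterministic algorithm decides whether $a\in\A$ in time $(\log 2a)^{O(1)}$.
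\end{thm}

In particular we get a new proof of Pilatte's theorem, which uses neither logarithms of primes nor Sawin's theorem. We make no claim to improve the known density of infinite Sidon sets, and we give no fast algorithm for finding a representation of $n$.

The parabola $\{(x,x^2)\}$ over a finite field of odd order is a Sidon set, as Erd\H os and Tur\'an \cite{et} observed. We place infinitely many parabolas in one vector space so that the spans of consecutive ones overlap. A given vector then has a one-parameter family of representations by two points of one parabola and a point of the next. The overlap also creates repeated differences, but these fall into whole cosets of a subfield, and a single condition on $x$ removes them. To pass to the integers we use expansions with separating digits, as in \cite{ruz2,cil1,pil}. Our separating digits are not random: they are computed from the norm of $x$. The next section lists the facts about finite fields that we need.

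\section{Algebraic tools}
We write $e(\alpha)=e^{2\pi i\alpha}$ and identify $\F_p$ with $\{0,\dots,p-1\}$. For a finite field $K$ of characteristic $p$, the trace to $\F_p$ is denoted by $\Tr$. Every $\F_p$-linear functional on a finite dimensional $K$-vector space is $\Tr$ composed with a $K$-linear functional. For a nonzero rational function $f=g/h$ in lowest terms, in any number of variables, we put $\deg f=\deg g-\deg h$, and we call $\max(\deg g,\deg h)$ the \emph{height} of $f$. A partial derivative lowers the degree by at least $1$.

\begin{lem}[Weil]\label{weil}
\begin{enumerate}
\item[(i)] If $f\in K(T)$ is nonconstant of height $d<p$, then
$\left|\sum_\tau e(\Tr f(\tau)/p)\right|\le 2d\sqrt{|K|}$, where $\tau$ runs over the elements of $K$ that are not poles of $f$.
\item[(ii)] If $\chi$ is the Legendre symbol modulo an odd prime $q$ and $f\in\F_q[T]$ has degree $d$ and a simple root, then $\left|\sum_\tau\chi(f(\tau))\right|\le(d-1)\sqrt q$.
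\end{enumerate}
\end{lem}
\noindent See \cite[Theorem 2]{mm} and \cite[Theorem 5.41]{ln}.

\begin{lem}[Schwartz and Zippel]\label{sz}
A nonzero polynomial of degree $d$ over $K$ vanishes on at most a proportion $d/N$ of any Cartesian product of $N$-element subsets of $K$.
\end{lem}
\noindent See \cite{sch}. Finally, the \emph{Fourier norm} of a function on $\F_p^k$ is the sum of the absolute values of the coefficients in its expansion into additive characters. It is submultiplicative.

\begin{lem}\label{four}
The indicator of a residue class modulo any integer, as a function on $\{0,\dots,p-1\}$, has Fourier norm at most $3\log p$ when $p\ge5$. For every integer $k$, the indicator of the equation $a_1+a_2+a_3=k$ in integers has Fourier norm at most $(3\log p)^3$ on $\{0,\dots,p-1\}^3$.
\end{lem}
\begin{proof}
For real $\alpha$, the $r$-th coefficient of $a\mapsto e(\alpha a)$ is a geometric sum, of absolute value at most $\min(1,1/(2p\|\alpha-r/p\|))$. So this function has Fourier norm at most $3+\log p\le3\log p$. The first indicator is an average of unimodular multiples of such functions. The second equals $\int_0^1e(\alpha(a_1+a_2+a_3-k))\,d\alpha$.
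\end{proof}

\section{Proof of Theorem 1}
We fix a prime $p\equiv1\pmod{140}$ exceeding a suitable absolute constant, and a primitive root $\gamma$ modulo $p$. First we construct the parabolas, then the set $\A$. After that we verify the Sidon property, the explicitness and the basis property, in this order.

\medskip\noindent\textbf{The parabolas.}
For $j\ge0$ let $s_j=2^{\lfloor j/2\rfloor}$. Put $n_j=10s_j$ for even $j$ and $n_j=14s_j$ for odd $j$. Then
\begin{equation}\label{dims}
n_{j+1}+s_j=\tfrac32n_j,\qquad 2n_j\le\tfrac32n_{j+1},\qquad n_{j+2}=2n_j .
\end{equation}
The polynomial $T^{n_j}-\gamma$ is irreducible over $\F_p$ by \cite[Theorem 3.75]{ln}. Let $\omega_j$ be a root of it, let $\theta_j=\omega_j^{n_j/s_j}$, and put
\[
K_j=\F_p(\theta_j)\ \subset\ E_j=\F_p(\omega_j^2)\ \subset\ F_j=\F_p(\omega_j).
\]
These fields have degrees $s_j$, $n_j/2$ and $n_j$. We embed $K_{j-1}$ in $K_j$ by $\theta_{j-1}=\theta_j^{s_j/s_{j-1}}$. We write $x\in F_j$ as $x'+x''\omega_j$ with $x',x''\in E_j$.

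The ordered basis of $K_0=\F_p$ is $1$. Whenever $s_j=2s_{j-1}$, the basis of $K_j$ is that of $K_{j-1}$ followed by $\theta_j$ times that basis. For $z\in E_j$, expand $z$ over $K_j$ in the basis $1,\omega_j^2,\omega_j^4,\dots$, and write each coefficient as a block of $s_j$ digits in $\F_p$. This gives a string $\langle z\rangle$ of length $n_j/2$. Let $\langle z\rangle^*$ consist of the same blocks in reverse order. For $x\in F_j$, let $t(x)\in\F_p$ be the sum of the first $s_j$ digits of $\langle x'\rangle$. Then $t$ is linear, $t(1)=1$, and $t$ vanishes on $\omega_jE_j$.

Let $X$ and $Y$ be vector spaces over $\F_p$ with bases $e_0,e_1,\dots$ and $f_0,f_1,\dots$. Let $X(n)$ be the span of $e_0,\dots,e_{n-1}$. For $u,w\in F_j$, define $[u,w]_j\in X\oplus Y$ to be the vector whose two components have the coordinate strings
\[
\big(\langle w'\rangle^*,\langle w''\rangle,\langle u'\rangle,\langle u''\rangle,0,0,\dots\big)
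\qquad\text{and}\qquad
\big(\langle u''\rangle,0,0,\dots\big).
\]
Put $P_j(x)=[x,x^2]_j$. The vectors $[u,w]_j$ form a space $G_j$ with the basis
\begin{equation}\label{gens}
e_i\quad(0\le i<\tfrac32n_j),\qquad e_{3n_j/2+i}+f_i\quad(0\le i<\tfrac12n_j).
\end{equation}

\begin{lem}\label{spaces}
For $j\ge1$ we have $G_{j-1}\cap G_j=X(\frac32n_{j-1})$. The space $V_j=G_0+\dots+G_j$ equals $G_{j-1}+G_j$. Its dimension $N_j$ satisfies $N_j\ge\frac32n_{j+1}$ and $N_{j+1}\le100s_{j-1}$. The union of the $V_j$ is $X\oplus Y$.
\end{lem}
\begin{proof}
The $X$-component of a vector in $G_{j-1}$ lies in $X(2n_{j-1})\subset X(\frac32n_j)$. If the vector is also in $G_j$, then (\ref{gens}) shows that its $Y$-component is zero. Now (\ref{gens}) for $G_{j-1}$ puts it in $X(\frac32n_{j-1})$. The reverse inclusion is clear.

Since $X(2n_{j-1})\subset G_j$, the space $G_{j-1}+G_j$ contains $e_i$ for $i<2n_{j-1}$ and $f_i$ for $i<n_{j-1}/2$. Hence it contains every earlier $G_k$, and the last assertion follows too. Finally $N_j=2n_j+n_{j-1}/2$, which is $\frac{47}2s_j$ for even $j$ and $33s_j$ for odd $j$. The corresponding values of $\frac32n_{j+1}$ are $21s_j$ and $30s_j$. This gives both inequalities.
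\end{proof}

List the vectors (\ref{gens}) for $j=0,1,\dots$ in turn, and discard each one that depends linearly on its predecessors. We obtain a basis $v_0,v_1,\dots$ of $X\oplus Y$ whose first $N_j$ members span $V_j$.

Cutting coordinate strings into blocks of length $s_j$ makes $X$ a vector space over $K_j$. By our choice of bases these structures are compatible for different $j$. The map $(u,w)\mapsto[u,w]_j$ is a $K_j$-linear bijection from $E_j\times F_j$ to $X(\frac32n_j)$.

Let $j\ge1$ and $x\in F_j$. The vector $[1,2x]_j$ lies in $e_{n_j}+X(n_j)\subset X(\frac32n_{j-1})$, so we may write
\[
[1,2x]_j=[U(x),W(x)]_{j-1},\qquad U(x)\in E_{j-1},\quad W(x)\in F_{j-1}.
\]
The map $x\mapsto(U(x),W(x))$ is a $K_{j-1}$-affine bijection from $F_j$ onto $\Pi\times F_{j-1}$, where $\Pi$ is an affine hyperplane of $E_{j-1}$ that misses $0$. Define the \emph{colour} of $x$ by
\[
c(x)=t\big(W(x)/U(x)\big).
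\]
Next, $[0,1]_j=e_{n_j/2-s_j}$, and $n_{j-1}/2\le n_j/2-s_j<n_{j-1}$. Therefore $[0,1]_j=[0,\zeta_{j-1}]_{j-1}$ with a nonzero $\zeta_{j-1}\in\omega_{j-1}E_{j-1}$. For $\tau\in K_{j-1}$, linearity gives
\begin{equation}\label{key}
P_j(x+\tau)-P_j(x)=\big[\tau U(x),\ \tau W(x)+\tau^2\zeta_{j-1}\big]_{j-1}.
\end{equation}
It also gives $U(x+\tau)=U(x)$ and $W(x+\tau)=W(x)+2\tau\zeta_{j-1}$. As $t$ vanishes on $\omega_{j-1}E_{j-1}$, we have
\begin{equation}\label{inv}
c(x+\tau)=c(x)\qquad(\tau\in K_{j-1}).
\end{equation}

We call $x\in F_j$ \emph{admissible of type} $(j,\rho)$ if
\[
j\ge2,\qquad t(x)=\rho\in\{1,2,3\},\qquad c(x)\notin\{2,4,6\}.
\]
Admissible elements with different $j$ are regarded as distinct. We put $P(x)=-P_j(x)$ if $\rho=2$, and $P(x)=P_j(x)$ otherwise.

\begin{lem}\label{sidon}
Let $x,y,\tilde x,\tilde y$ be admissible, with $\tilde x$ of the same type as $x$ and $\tilde y$ of the same type as $y$. If $P(x)+P(y)=P(\tilde x)+P(\tilde y)$, then $\{x,y\}=\{\tilde x,\tilde y\}$.
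\end{lem}
\begin{proof}
Let the types of $x$ and $y$ be $(j,\rho)$ and $(k,\sigma)$, where $k\le j$.

\emph{Case 1:} $k=j$. If the two signs agree, the sum determines $x+y$ and $x^2+y^2$, and hence $\{x,y\}$. If they differ, then $x\ne y$, and the sum determines $x-y$ and $x^2-y^2$, and hence $x$ and $y$.

\emph{Case 2:} $k<j$. The vector
\[
\Delta=P_j(\tilde x)-P_j(x)=\pm\big(P_k(y)-P_k(\tilde y)\big)
\]
lies in $G_j\cap G_k$. It suffices to prove that $\tau=\tilde x-x$ is zero. If $k\le j-2$, the $X$-component of $\Delta$ lies in $X(2n_k)\subset X(n_j)$, and so $\tau=0$. If $k=j-1$, then $\Delta\in X(n_j+s_{j-1})$ by Lemma \ref{spaces} and (\ref{dims}), and so $\tau\in K_{j-1}$. Suppose that $\tau\ne0$. Dividing the second entry in (\ref{key}) by the first, we find
\[
y+\tilde y=\frac{W(x)+\tau\zeta_{j-1}}{U(x)} .
\]
Applying $t$ gives $2\sigma=c(x)$, which contradicts the admissibility of $x$.
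\end{proof}

\noindent\textbf{The set $\A$.}
The separating digits come from the following finite alphabet. It is a version with many classes of Pilatte's auxiliary set \cite[Lemma 3.1]{pil}.

\begin{lem}\label{alph}
For every large $Z$ there are integers $2\le k_*\le C\le Z^9$ and disjoint sets of integers $\LL_0,\dots,\LL_Z\subset[0,C/2-1]$, with $\LL_0=\{0,1,2,3,4\}$, such that
\begin{enumerate}
\item[(i)] the sets $\LL_a+\LL_b+\{0,1\}$, $0\le a\le b\le Z$, are pairwise disjoint;
\item[(ii)] if $a,b,c\ge1$, then $\LL_a+\LL_b+\LL_c$ contains every integer in $[k_*-2,k_*+C)$.
\end{enumerate}
\end{lem}
\begin{proof}
Take a prime $q\in[Z^4,2Z^4]$. The group $\F_q^*\times\F_q$ is cyclic of order $M=q(q-1)$. We use Ruzsa's Sidon set $S=\{(z,z-1):z\ne0\}$ in it \cite{ruz1}, which contains the neutral element. Given $P\ne0$ and $w$, the number of triples with $z_1z_2z_3=P$ and $z_1+z_2+z_3=w$ is
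\[
\sum_{z\ne0}\Big(1+\chi\big(z(z(w-z)^2-4P)\big)\Big)\ge q-1-3\sqrt q
\]
by Lemma \ref{weil}(ii). Each value occurs in at most $6$ of these triples, and at most $9$ of them have a repeated entry. So we can select at least $q/20$ disjoint triples with distinct entries different from $1$.

Distribute the non-neutral elements of $S$ independently and uniformly among classes $S_1,\dots,S_Z$. The probability that some $S_a+S_b+S_c$ is not the whole group is at most $MZ^3\exp(-q/(20Z^3))<1$. Fix a partition for which this does not happen. View the $S_a$ as subsets of $\{1,\dots,M-1\}$, and put
\[
\LL_a=\{g+10z+10Mg':\ 0\le g\le4,\ z\in S_a,\ 0\le g'\le6\},\qquad C=140M,\quad k_*=30M+2 .
\]
If $k\in\LL_a+\LL_b+\{0,1\}$, then $\lfloor k/10\rfloor$ belongs to $S_a+S_b$ modulo $M$, where $S_0=\{0\}$. This proves (i). For (ii), let $30M\le k\le180M$. Choose the three $z$'s with sum congruent to $\lfloor k/10\rfloor$ modulo $M$. The three $g'$'s must then add up to a number in $[0,18]$, and the three $g$'s to a number in $[0,9]$. Both are possible.
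\end{proof}

Let $r=\lceil3\log_2p\rceil$, and apply Lemma \ref{alph} with $Z=40(r+1)$. Like $p$, the resulting alphabet $\LL=\bigcup\LL_a$ is a finite object, fixed once and for all. Put $B=pC$. Since $C\le(\log p)^{O(1)}$, we have $B\le p^2$ and $3pB\le2^r$. Index the classes $\LL_1,\dots,\LL_Z$ by the quadruples
\[
(b,b',\rho,\beta)\in\{0,\dots,4\}\times\{0,1\}\times\{0,1,2,3\}\times\big(\{0\}\cup\{2^{i-1}B^i:1\le i\le r\}\big),
\]
and give $\LL_0$ the quadruple $(0,0,0,0)$ as well. In this way each letter $\ell$ has \emph{attributes} $b(\ell),b'(\ell),\rho(\ell),\beta(\ell)$. We call $\ell$ \emph{marked} if $\rho(\ell)\ne0$. Let $Q=|\LL|^{100}\le(\log p)^{O(1)}$, and fix a bijection between the residues modulo $Q$ and the words of $100$ letters.

For an admissible $x$ of type $(j,\rho)$ define, with $N$ denoting the norm,
\[
h(x)=\begin{cases}N_{F_j/K_{j-1}}(x)^{\rho+1}&\text{if }\rho=1,2,\\ N_{F_j/K_{j-2}}(x)^{4}&\text{if }\rho=3.\end{cases}
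\]
Write $h(x)$ in the basis of $K_{j-1}$ or $K_{j-2}$, respectively. Reduce each digit modulo $Q$ and replace it by the corresponding $100$ letters. Appending zeros, we get the \emph{word} $\ell_0,\ell_1,\dots$ of $x$. We call $x$ \emph{good} if $\ell_j$ is the only marked letter of its word and $\rho(\ell_j)=\rho$. For good $x$, define digits $\xi_\nu\in\{0,\dots,p-1\}$ and a positive integer $a(x)$ by
\begin{equation}\label{def}
\sum_\nu\xi_\nu v_\nu=P(x)+\sum_\nu\big(b(\ell_\nu)e_\nu+b'(\ell_\nu)f_\nu\big),\qquad
a(x)=\sum_\nu\big(\xi_\nu+p\ell_\nu+\beta(\ell_\nu)\big)B^\nu .
\end{equation}
Our set is $\A=\{a(x):x\text{ is good}\}$.

\medskip\noindent\textbf{The Sidon property.}
Let $n=a(x)+a(y)$, and denote the digits and letters of $y$ by $\hat\xi_\nu,\hat\ell_\nu$. The numbers $\beta(\ell)$ are multiples of $B$, and $\xi_0+\hat\xi_0+p(\ell_0+\hat\ell_0)<B$. So the last number is the residue of $n$ modulo $B$. It gives us $\xi_0+\hat\xi_0$ modulo $p$ and an element of $\ell_0+\hat\ell_0+\{0,1\}$. By Lemma \ref{alph}(i), it also gives the unordered pair of classes of $\ell_0,\hat\ell_0$. We can therefore subtract from $n$ both terms with $\nu=0$, divide by $B$ and repeat.

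Thus $n$ determines, for every $\nu$, the sum $\xi_\nu+\hat\xi_\nu$ in $\F_p$ and the pair of classes of $\ell_\nu,\hat\ell_\nu$. The marked letters reveal the unordered pair of types of $x$ and $y$. The first formula in (\ref{def}) then gives $P(x)+P(y)$. By Lemma \ref{sidon}, $n$ determines $\{x,y\}$. Hence $\A$ is a Sidon set, and $x\mapsto a(x)$ is injective.

\medskip\noindent\textbf{The membership test.}
Given $a$, run the same procedure for a single summand, rejecting $a$ if a number outside $\LL$ turns up as a letter or if the remainder becomes negative. In $O(\log2a)$ steps this produces the only possible $\xi_\nu$ and $\ell_\nu$. Reject unless exactly one letter is marked, and read off $(j,\rho)$ from it. The vector $v_\nu$ involves only $e_i,f_i$ with $i=O(\nu+1)$, and it is found by Gaussian elimination. So (\ref{def}) yields the only possible $P(x)$ in polynomial time.

Reject if the $X$-component of this vector lies in $X(n_j)$, since an admissible $x$ is nonzero. Otherwise $n_j=O(\log2a)$. Read $x$ from the coordinates, test whether it is good, and test whether $a(x)=a$. All of this is arithmetic in fields of degree $O(\log 2a)$ over the fixed field $\F_p$, so it takes polynomial time.

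\medskip\noindent\textbf{The basis property.}
In what follows $j$ is large in terms of $p$, and we write $K=K_{j-1}$, $s=s_{j-1}$, $\zeta=\zeta_j$. We regard $F_j$ as an affine space over $K$ of dimension $d=n_j/s\in\{14,20\}$, the coordinates being blocks of $s$ digits. On $F_j$ we can write
\[
t(x)=\Tr\Lambda(x),\qquad c(x)=\Tr\Gamma(x),\qquad \Gamma(x)=\Lambda'\big(W(x)/U(x)\big),
\]
with nonzero $K$-linear functionals $\Lambda$ on $F_j$ and $\Lambda'$ on $F_{j-1}$. Here $\Gamma$ is a rational function of the coordinates, of bounded height and of degree at most $0$. Its denominator $N_{E_{j-1}/K}(U(x))$ has no zero on $F_j$. The word ``bounded'' always refers to an absolute constant, which we may assume to be less than $p$.

For $\mathbf a=(a_0,a_1,a_2)\in\F_p^3$ put
\[
\Psi_{\mathbf a}(u,w)=a_0\Lambda(w/u)+a_1\Gamma\Big(\frac{w/u+u}2\Big)+a_2\Gamma\Big(\frac{w/u-u}2\Big).
\]
The next lemma moves a given vector into general position, using a shift small enough to be carried by the attributes $b,b'$.

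\begin{lem}\label{family}
For every $y\in V_{j+1}$ there is a vector $\sigma=\sum_{\nu<N_j}(b_\nu e_\nu+b'_\nu f_\nu)$ with $0\le b_\nu\le4$ and $0\le b'_\nu\le1$, and there are $x_0\in F_{j+1}$ and $u_0,w_0\in F_j$, such that
\[
y=\sigma+P_{j+1}(x_0)+[u_0,w_0]_j
\]
and the following hold.
\begin{enumerate}
\item[(i)] $x_0$ is admissible of type $(j+1,3)$, and $t(u_0)=-1$.
\item[(ii)] Let $u(T)=u_0-TU(x_0)$ and $w(T)=w_0-TW(x_0)-T^2\zeta$. Then for each $\mathbf a\ne0$, the second derivative of $\Psi_{\mathbf a}(u(T),w(T))\in K(T)$ is not zero.
\end{enumerate}
\end{lem}
\begin{proof}
We first choose $x_0$. Since $X(n_{j+1})\subset G_j$, we have $P_{j+1}(x)\equiv[x,0]_{j+1}\pmod{G_j}$. By Lemma \ref{spaces} there is an $x$ with $y\equiv P_{j+1}(x)\pmod{G_j}$. The functional $w\mapsto t(w/U(x))$ is nonzero on $E_j$. Hence some $e_i$ with $i<n_j/2$ has the form $[0,w^*]_j$ with $t(w^*/U(x))\ne0$.

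We also have $e_i=[0,\delta]_{j+1}$ for some $\delta\in E_{j+1}$. Then $[\delta,0]_{j+1}=e_k$ for some $k<\frac32n_{j+1}\le N_j$. For $b=0,1,2,3$ we get
\[
y-be_k\equiv P_{j+1}(x-b\delta)\pmod{G_j},\qquad c(x-b\delta)=c(x)-2b\,t(w^*/U(x)).
\]
These four colours are distinct, so we can fix $b$ for which the colour avoids $\{2,4,6\}$. Let $x_0$ be $x-b\delta$ plus the element of $\F_p$ that makes $t(x_0)=3$. By (\ref{key}) and (\ref{inv}), this changes neither the congruence nor the colour. Write $u_1=U(x_0)\ne0$ and $w_1=W(x_0)$.

Now let $\sigma$ be $be_k$ plus the sum of an arbitrary subset of the vectors (\ref{gens}). Each choice determines $(u_0,w_0)$. As the subset varies, $(u_0,w_0)$ runs through a product of $2d$ subsets of $K$, each of size $2^s$. There are $s_j\ge p$ vectors in (\ref{gens}) that each change $t(u_0)$ by $-1$. So $t(u_0)=-1$ holds for a proportion at least $2^{-p}$ of the choices.

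We claim that for $\mathbf a\ne0$ the second derivative in (ii) is nonzero as a rational function of $u_0,w_0,T$ together. Assume this for the moment. Its numerator has bounded degree. Its denominator, a product of norms, remains nonzero when we substitute any $u_0,w_0\in F_j$, because it does not vanish at a point $T=\tau\in K$ with $u(\tau)\neq0$. Apply Lemma \ref{sz} to a nonzero coefficient of the numerator, viewed as a polynomial in $T$. It shows that (ii) fails for a proportion $O(p^32^{-s})<2^{-p}$ of the choices, and the lemma follows.

To prove the claim, let $\partial_1$ and $\partial_2$ be the derivatives in the directions $(u_1,w_1)$ and $(0,\zeta)$. The second derivative in question is
\[
\big(\partial_1^2-2\partial_2+4T\partial_1\partial_2+4T^2\partial_2^2\big)\Psi_{\mathbf a},
\]
evaluated at $(u,w)=(u(T),w(T))$. We may take $u,w,T$ as independent variables. If the expression vanishes identically, then $\partial_2^2\Psi_{\mathbf a}=\partial_1\partial_2\Psi_{\mathbf a}=0$.

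Let $H(x;\eta)$ be the second derivative of $\Gamma$ at $x$ in the direction $\eta$. It is a quadratic form in $\eta$ whose coefficients have degree at most $-2$ in $x$. It is not identically zero. Indeed, take one direction that changes only $U$, by $\dot U\ne0$, and another that changes only $W$, by $\dot W$. The mixed derivative is $-\Lambda'(\dot U\dot W/U(x)^2)$, and $\dot W$ is arbitrary.

In the independent variables $u$ and $x=(w/u+u)/2$, the identity $\partial_2^2\Psi_{\mathbf a}=0$ reads
\[
a_1H\big(x;\zeta/(2u)\big)+a_2H\big(x-u;\zeta/(2u)\big)=0 .
\]
The map $u\mapsto\zeta/(2u)$ is birational and homogeneous of degree $-1$. So $H(x;\zeta/(2u))$ has degree exactly $-2$ in $u$, while $H(x-u;\zeta/(2u))$ has degree at most $-4$. This forces $a_1=0$, and then $a_2=0$. Finally $\partial_1\partial_2\Psi_{\mathbf a}=-a_0\Lambda(\zeta u_1/u^2)$. Since the squares span $F_j$, we get $a_0=0$. This proves the claim.
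\end{proof}

Let $n$ be large. Define $m$ by $3pB^m\le n<3pB^{m+1}$, and $j$ by $N_j\le m<N_{j+1}$. Then $m+1\le100s$. Put $z=\lfloor n/B^m\rfloor-3p$, so that $0\le z<2^r$. Working upwards from the lowest digit, write
\begin{equation}\label{exp}
n-zB^m=\sum_{\nu=0}^m(y_\nu+pk_\nu)B^\nu,\qquad0\le y_\nu<p,\qquad k_*\le k_\nu<k_*+C\ \text{ for }\nu<m .
\end{equation}
The terms with $\nu<m$ contribute less than $3B^m$. Hence $3p-3<y_m+pk_m\le3p$, and $k_m\in\{2,3\}$.

Apply Lemma \ref{family} to $y=\sum y_\nu v_\nu\in V_{j+1}$. From now on $\tau$ runs over the elements of $K$ with $u(\tau)\ne0$, which excludes at most one value. Put
\[
x_1(\tau)=\frac12\Big(\frac{w(\tau)}{u(\tau)}+u(\tau)\Big),\qquad
x_2(\tau)=\frac12\Big(\frac{w(\tau)}{u(\tau)}-u(\tau)\Big),\qquad x_3(\tau)=x_0+\tau .
\]
We have $P_j(x_1)-P_j(x_2)=[u(\tau),w(\tau)]_j$. By (\ref{key}), the vectors
\[
\xi^{(1)}=P_j(x_1),\qquad\xi^{(2)}=-P_j(x_2),\qquad\xi^{(3)}=P_{j+1}(x_3)+\sigma
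\]
therefore add up to $y$. The first two lie in $V_j$, so all three lie in the span of $v_0,\dots,v_m$.

Let $\TT$ be the set of those $\tau$ for which
\[
t(x_3)=3,\quad t(u(\tau))=-1,\quad t\big(w(\tau)/u(\tau)\big)=3,\quad c(x_1)=0,\quad c(x_2)=0 .
\]
For $\tau\in\TT$, the elements $x_1,x_2,x_3$ are admissible of types $(j,1)$, $(j,2)$, $(j+1,3)$; for $x_3$ we use (\ref{inv}). The first two conditions are $\F_p$-affine in $\tau$ and hold at $0$, so at least $p^{s-2}-1$ values satisfy them. We detect all five conditions by additive characters. A character that involves one of the last three gives a sum whose phase is $\Psi_{\mathbf a}(u(T),w(T))$ plus a polynomial of degree at most $1$, with $\mathbf a\ne0$. By Lemmas \ref{family}(ii) and \ref{weil}(i), this sum is $O(p^{s/2})$. Consequently $|\TT|\ge p^{s-5}/2$.

For each $\tau$, the digits of our three vectors in the basis $v_\nu$ satisfy
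\begin{equation}\label{carry}
\xi^{(1)}_\nu+\xi^{(2)}_\nu+\xi^{(3)}_\nu=y_\nu+p\kappa_\nu\qquad(0\le\nu\le m)
\end{equation}
in integers, with some carries $\kappa_\nu\in\{0,1,2\}$. Fix the sequence of carries that is most frequent on $\TT$. It occurs on a subset $\TT'$ with $|\TT'|\ge3^{-100s}|\TT|$.

Next we design three words $\ell^{(1)},\ell^{(2)},\ell^{(3)}$. We prescribe their attributes at the places $\nu<m$ as follows; all attributes not mentioned are zero.
\begin{itemize}
\item The first word has $\rho=1$ at place $j$, the second has $\rho=2$ at place $j$, and the third has $\rho=3$ at place $j+1$.
\item At each place $\nu<N_j$, the third word has the attributes $b_\nu,b'_\nu$ given by $\sigma$.
\item The third word has $\beta=2^{i-1}B^i$ at place $m-i$ whenever $2^{i-1}$ occurs in the binary expansion of $z$.
\end{itemize}
By Lemma \ref{alph}(ii), there are letters with these attributes such that
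\begin{equation}\label{letters}
\ell^{(1)}_\nu+\ell^{(2)}_\nu+\ell^{(3)}_\nu=k_\nu-\kappa_\nu
\end{equation}
for $\nu<m$. For $\nu=m$ we satisfy (\ref{letters}) with letters from $\LL_0$. All later letters are $0$.

Suppose that $\tau\in\TT'$ and that the words of $x_1,x_2,x_3$ are exactly these three words. Then the $x_i$ are good, and their vectors in (\ref{def}) are the $\xi^{(i)}$. The attributes $\beta$ contribute $zB^m$ in total. So (\ref{exp}), (\ref{carry}) and (\ref{letters}) give
\[
a(x_1)+a(x_2)+a(x_3)=n .
\]

It remains to count such $\tau$. The values $h(x_i)$ belong to $K$, and on $\TT$ they are given by the rational functions
\[
h_1=N_{F_j/K}(x_1(T))^2,\qquad h_2=N_{F_j/K}(x_2(T))^3,\qquad h_3=N_{F_{j+1}/K}(x_0+T)^4 .
\]
The condition on the words says that each of the $3s$ digits of $(h_1(\tau),h_2(\tau),h_3(\tau))$ lies in a given residue class modulo $Q$. Let $I$ be its indicator on $K^3$. The mean of $I$ is at least $(2Q)^{-3s}$, and its Fourier norm is at most $(3\log p)^{3s}$ by Lemma \ref{four}.

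Each digit $\xi^{(i)}_\nu$ is an $\F_p$-affine function of $(x_i,x_i^2)$. By Lemma \ref{four}, the indicator of $\TT'$ is therefore a linear combination of functions $e(\Tr g(\tau)/p)$, with coefficients of total absolute value at most $(3\log p)^{300s}$. Here $g$ is a $K$-linear combination of $\Gamma(x_1(T))$, $\Gamma(x_2(T))$ and the coordinates of the $x_i(T)$ and $x_i(T)^2$.

We compare the degrees of $g$ and the $h_i$. The coordinates just mentioned have degree at most $2$. For $i=1,2$, the function $W(x_i(T))$ has degree at most $1$. The function $U(x_i(T))$ is a nonzero polynomial divided by $N_{F_j/K}(u(T))$, so its degree is at least $-d$. Thus $\deg g\le d+1$.

On the other hand, the leading terms of $x_1(T)$ and $x_2(T)$ at infinity are $(\zeta/u_1\mp u_1)T/2$, where $u_1=U(x_0)$. They are nonzero, because $u_1\in E_j$ and $\zeta\notin E_j$. So $\deg h_1=2d$, $\deg h_2=3d\le60$ and $\deg h_3=4n_{j+1}/s\ge80$. These degrees are distinct and exceed $d+1$. Hence for every nonzero $(\alpha_1,\alpha_2,\alpha_3)\in K^3$, the function
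\[
g+\alpha_1h_1+\alpha_2h_2+\alpha_3h_3
\]
is nonconstant, and its height is bounded.

Expand $I$ into characters, and apply Lemma \ref{weil}(i) to every term except the constant one. The number of suitable $\tau$ is then at least
\[
(2Q)^{-3s}\,3^{-100s}\,\frac{p^{s-5}}2-O\big((3\log p)^{303s}p^{s/2}\big).
\]
Since $Q\le(\log p)^{O(1)}$ and $p$ is large, we have $\sqrt p>2\,(2Q)^3\,3^{100}(3\log p)^{303}$. So the count exceeds $p^{s/2}$ for all large $n$. Different $\tau$ give different $x_3$, and hence different representations of $n$. As $n<3pB^{m+1}\le p^{202s}$, we conclude that $R_3(\A,n)>n^{1/500}$. The proof of Theorem 1 is complete. \hfill$\blacksquare$

\end{document}
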